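\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}{Remark}[section]

\newcommand{\g}[1]{\mathbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\norm}[2]{\left\|#1\right\|_{#2}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{Stable recovery of generic discontinuous elastic media from one component of one arbitrary wave}
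\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that one component of one transient displacement field determines a generic piecewise smooth elastic medium in the region that the wave sets in motion. The wave is arbitrary, and neither its source nor any boundary value is known. The medium may be isotropic, or anisotropic with up to 21 moduli, and its interfaces are unknown. If the density is known, the stiffness tensor is determined. Otherwise both are determined up to a locally constant common factor. The recovery is H\"older stable with respect to $L^2$ errors in the measured component. The same results hold for any wave containing sufficiently many distinct frequencies. They rest on an irreducibility theorem: in a generic medium, a transient wave satisfies no linear differential equation in the space variables alone.
\end{abstract}

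\noindent\textbf{Mathematics Subject Classification.} 35R30, 35B35, 74J25, 12H05.

\noindent\textbf{Keywords.} Elastography, Inverse Problem, Single Measurement, Anisotropy.

\tableofcontents

\section{Introduction}

Dynamic elastography infers the stiffness of a tissue from a recording of its motion. In a window $\Omega\subset\R^3$ and during a time interval $J$ in which no force acts there, the displacement satisfies
\begin{equation}\label{eq:wave}
\rho\,\partial_{tt}\g u=\nabla\cdot(\g C:\nabla^s\g u)\quad\text{in }\Omega\times J.
\end{equation}
Here $\rho$ is the density, $\g C$ the stiffness tensor and $\nabla^s\g u$ the strain. Three features of the experiment make the recovery of $(\rho,\g C)$ difficult:
\begin{enumerate}
\item[(i)] one has little control over the wave that enters the window, and no boundary information;
\item[(ii)] ultrasound and optical devices usually record only the component $u_3$ along the beam;
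\item[(iii)] tissues have interfaces, and many of them are anisotropic.
\end{enumerate}
We show that, for a generic medium, the problem remains uniquely and stably solvable when all three are present.

\subsection{Scientific context}

Ammari, Bretin, Millien and Seppecher \cite{ABMS} treat the inverse problem as a linear equation for the stiffness-to-force operator $\g C\mapsto-\nabla\cdot(\g C:\nabla^s\g u)$. They prove that one displacement field with invertible strain stably determines a piecewise smooth shear modulus up to normalization, without boundary information. They treat several moduli only numerically, and they leave the use of a single component for future work.

The other results closest to ours are of three kinds.
\begin{itemize}
\item[(i)] \emph{Well-chosen fields.} Bal, Monard and Uhlmann \cite{BMU} reconstruct a fully anisotropic tensor from at least thirteen complete static fields that satisfy rank conditions. They show that suitable fields exist for nearly constant tensors, and locally for tensors with the Runge property. See \cite{Lai} for the Lam\'e parameters. In hybrid imaging such conditions are enforced by selecting the boundary values or the frequencies \cite{Alb,AC}.
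\item[(ii)] \emph{One wave.} McLaughlin and Yoon \cite{MY} show that one propagating wave determines a wave speed of a sufficiently smooth isotropic medium, and they give counterexamples in an anisotropic model. Jiang, Lin and Nakamura \cite{JLN} recently extended the uniqueness result to isotropic viscoelastic media. These results use the whole wave field.
\item[(iii)] \emph{One component.} The usual methods replace \eqref{eq:wave} by a scalar equation or use the arrival time of a front \cite{MR}. In \cite{BOB} the missing component of a planar static field is recovered for a piecewise homogeneous medium.
\end{itemize}
We know of no earlier theorem that recovers the parameters of the system \eqref{eq:wave} from one component of an arbitrary wave, or an anisotropic tensor from all of its components.

\subsection{Outline of the article and the main results}

We place the genericity assumption on the medium: its parameters should satisfy no algebraic differential equation. This condition is residual, and it does not involve the wave (Section \ref{sec:problem}). For such a medium and for \emph{every} transient wave, we prove the following in the region that moves.
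\begin{itemize}
\item[(i)] The snapshots of the wave span all jets of vector fields almost everywhere. Hence the stiffness-to-force operator is injective on all $L^2$ tensor fields (Theorem \ref{th:full}).
\item[(ii)] The component $u_3$ determines $\g C/\rho$ and $\nabla\log\rho$ (Theorem \ref{th:unique}). The competing medium need not be generic or have any symmetry. The result covers isotropic, orthotropic and fully anisotropic media, as well as transversely isotropic media with unknown fibre direction.
\item[(iii)] This recovery is H\"older stable from $L^2$ to $L^2$, even if the two media have different interfaces (Theorem \ref{th:stable}).
\end{itemize}

The idea is that any special structure of a wave in a generic medium must survive a rapidly oscillating perturbation of the shear modulus. Such a perturbation scatters in all directions and destroys the structure. We make this exact with Johnson's K\"ahler differentials \cite{Joh}. Linearization with respect to a differentially transcendental coefficient has been used by DeVilbiss and Freitag \cite{DF} for nonlinear ordinary differential equations. Our elimination of the unobserved components adapts the observability matrix of linear systems theory; see \cite{LG} for differential elimination in identifiability.

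\section{The inverse problem}\label{sec:problem}

\subsection{The weak formulation}

Let $\Omega$ and $J$ be bounded and open. A \emph{medium} is a pair $(\rho,\g C)\in L^\infty(\Omega,\R\times T^4_\sym)$, with $\rho$ uniformly positive and $\g C$ uniformly positive definite on symmetric matrices. The notations are collected in Appendix \ref{app}. A \emph{wave} is any distributional solution $\g u\in L^2(J;H^1(\Omega,\R^3))$ of \eqref{eq:wave}. Its \emph{snapshots} $\g u_\varphi=\int_J\g u(\cdot,t)\varphi(t)\,dt$, for $\varphi\in C_c^\infty(J)$, satisfy
\begin{equation}\label{eq:snap}
A\g u_\varphi=\g u_{\varphi''},\qquad A\g v:=\rho^{-1}\nabla\cdot(\g C:\nabla^s\g v).
\end{equation}

Let $\Sigma$ be a relatively closed smooth embedded surface in $\Omega$, possibly empty or disconnected. Cutting $\Omega$ along $\Sigma$ gives a manifold with boundary $\hat\Omega$, and \emph{piecewise smooth} means smooth on $\hat\Omega$. In a piecewise smooth medium, the snapshots are piecewise smooth and continuous across $\Sigma$. This follows by applying interior and transmission regularity \cite[Chapter 4]{McL} repeatedly to \eqref{eq:snap}.

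\begin{definition}
We denote by $\Omega_n(\g u)$ the set of $x\in\Omega$ such that the distribution $\g u(x,\cdot):\varphi\mapsto\g u_\varphi(x)$ is not annihilated by $p(\partial_{tt})$ for any nonzero real polynomial $p$ of degree at most $n$.
\end{definition}

Equivalently, there are test functions $\varphi_0,\dots,\varphi_n$ and indices $i_0,\dots,i_n$ with
\begin{equation}\label{eq:rich}
\det\big[(A^j\g u_{\varphi_l})_{i_l}(x)\big]_{0\le j,l\le n}\ne0.
\end{equation}
In particular $\Omega_n(\g u)$ is open.

\begin{remark}\label{rem:rich}
A point that is initially at rest and then moves belongs to $\Omega_n(\g u)$ for every $n$, because solutions of ordinary differential equations with constant coefficients are analytic. For a wave that starts from rest, $\Omega_n(\g u)$ is therefore the set of all points that move. For a finite sum of time-harmonic fields, it contains the points where $n+1$ distinct frequencies have nonzero amplitude. In both cases it is enough to observe the property on $u_3$.
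\end{remark}

\subsection{Classical elastic media}

\begin{definition}
A \emph{model} is a polynomial map with rational coefficients of the form
\[
a=(a_1,\dots,a_N)\longmapsto(\rho,\g C)=\big(\rho(a_2,\dots,a_N),\ a_1\g I+\g C_0(a_2,\dots,a_N)\big).
\]
It is \emph{admissible} if all its tensors are isotropic, or if the symmetric matrix
\begin{equation}\label{eq:Y}
Y=(\g C_{j33l}+\g C_{jl33})_{1\le j,l\le2}
\end{equation}
is not a multiple of the identity for some $a$.
\end{definition}

The density may be a known constant or one of the parameters. The following models are admissible:
\begin{itemize}
\item[(i)] the isotropic models $\g C=2\mu\g I$ and $\g C=2\mu\g I+\lambda I\otimes I$, with $a_1=2\mu$;
\item[(ii)] the transversely isotropic model, with five moduli and fibre direction $(a_6,a_7,1)$;
\item[(iii)] the orthotropic model with 9 moduli, and the full model with 21 moduli.
\end{itemize}

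\subsection{Genericity of the coefficients}

A smooth function is \emph{flat} at a point if its Taylor series there is zero.

\begin{definition}
A map $a\in C^\infty(\hat\Omega,\R^N)$ is \emph{generic} if, for every nonzero polynomial $G$ with rational coefficients in the derivatives $\partial^\alpha a_l$, the function $G[a]$ is nowhere flat on $\hat\Omega$. A \emph{generic medium} of a model is a medium whose parameter map is generic.
\end{definition}

\begin{proposition}[Genericity]
The generic maps form a residual subset of $C^\infty(\hat\Omega,\R^N)$.
\end{proposition}

\begin{proof}
Suppose that $G[a]$ is flat at $x$, with $G\ne0$ of least degree. Some first partial derivative of $G$ is nonzero, and its value on $a$ is not flat at $x$. So the linearization of $G$ at $a$, with respect to some $a_l$, is a nonzero differential operator $L$ with coefficients in the formal power series at $x$. It has infinite rank on polynomials. Otherwise, repeated commutators with the coordinates would give a nonzero multiplication operator of finite rank.

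Hence four of the total derivatives $\partial^\beta G$ have independent differentials at the jet of $a$ at $x$. That jet lies in the set $Z$ where these four polynomials vanish and have independent differentials. This is a submanifold of codimension four in a space of $r$-jets, and only countably many sets $Z$ occur.

Now fix $Z$ and any $a$. The polynomial maps $p$ of degree at most $r$ for which the $r$-jet of $a+p$ meets $Z$ form a smooth image of $\hat\Omega\times Z$. They form a null set, since $3<4$. Avoiding a compact part of $Z$ over a compact part of $\hat\Omega$ is thus an open and dense condition. Countably many such conditions imply genericity.
\end{proof}

\begin{remark}
Some assumption on the medium is necessary. In a homogeneous isotropic medium, the wave $(0,0,f(t-x_1\sqrt{\rho/\mu}))$ carries no information on $\lambda$.
\end{remark}

\section{Full-field imaging: null space of the stiffness-to-force operator}

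\begin{theorem}[Every wave is non-degenerate]\label{th:full}
For every model and every $m\ge2$ there is an integer $n$ with the following property. Let $\g u$ be any wave in a generic medium $(\rho,\g C)$ of the model. There is an open set $U\subset\Omega_n(\g u)\setminus\Sigma$, of full measure in $\Omega_n(\g u)$, such that:
\begin{itemize}
\item[(i)] at each point of $U$, the $m$-jets of the snapshots span all $m$-jets of vector fields;
\item[(ii)] if $(r,\g D)\in L^2(\Omega,\R\times T^4_\sym)$ and $\nabla\cdot(\g D:\nabla^s\g u)=r\,\partial_{tt}\g u$, then $(r,\g D)=c\,(\rho,\g C)$ in $U$, with $c$ locally constant.
\end{itemize}
In particular, $\nabla\cdot(\g D:\nabla^s\g u)=0$ implies $\g D=0$ almost everywhere in $\Omega_n(\g u)$.
\end{theorem}

The proof is algebraic and takes place on Taylor series. Subsection \ref{sec:scatter} proves a scattering identity. Subsection \ref{sec:comm} applies it to operators that commute with $A$, and Subsection \ref{sec:irr} deduces the theorem.

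\subsection{Formal media}\label{sec:formal}

Let $F$ be an ordered field with three commuting derivations $\partial_1,\partial_2,\partial_3$. No compatibility between the order and the derivations is required. \emph{Real} refers to the real closure of $F$, and adjoining $i$ to it gives the algebraic closure $\bar F$. We write $\cD=F[\partial_1,\partial_2,\partial_3]$ for the ring of differential operators and $\cQ$ for its skew field of fractions.

A \emph{medium over $F$} is a pair $(\rho,\g C)$ with entries in $F$, with $\rho>0$ and $\g C$ positive definite. Its operator $A\in\cD^{3\times3}$ is given by \eqref{eq:snap}, and has the symbol
\[
K(\xi)v=\rho^{-1}\big(\g C:(v\odot\xi)\big)\xi .
\]
The matrix $K(\xi)$ is symmetric, and positive definite for real $\xi\ne0$. The medium is \emph{generic} if it is the value of the model at some $a\in F^N$ whose derivatives $\partial^\alpha a_l$ are algebraically independent over $\Q$. We fix such a medium.

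The basic example of $F$ is the fraction field of $R[[x_1,x_2,x_3]]$, where $R$ is an ordered field. We order it by the sign of the coefficient of the lowest monomial in the graded lexicographic order. For $R=\R$, the Taylor series of a generic medium at any point of $\hat\Omega$ is a generic medium over $F$.

\subsection{Scattering by an oscillating perturbation}\label{sec:scatter}

Let $k=(k_1,k_2,k_3)$ be indeterminates. Let $\cS$ be the space of formal expressions
\[
e^{k\cdot x}\sum_{j\le j_0}f_j(k),\qquad f_j\in F(k)\text{ homogeneous of degree }j.
\]
It is a $\cD$-module under $\partial_l(e^{k\cdot x}f)=e^{k\cdot x}(k_lf+\partial_lf)$. A nonzero operator acts as multiplication by its symbol at $k$, plus terms of lower degree. By recursion on the degree it acts bijectively. Thus $\cS$ is a vector space over $\cQ$.

\begin{proposition}[Perturbation]\label{prop:delta}
There is a derivation $\delta:F\to\cS$ that commutes with each $\partial_l$ and satisfies $\delta a_1=e^{k\cdot x}$ and $\delta a_2=\dots=\delta a_N=0$. In particular, $\delta\rho=0$ and $\delta\g C=e^{k\cdot x}\g I$.
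\end{proposition}

\begin{proof}
The space $\Omega_{F/\Q}$ of K\"ahler differentials is a $\cD$-module under $\partial_l(f\,dg)=\partial_lf\,dg+f\,d\partial_lg$, see \cite{Joh}. In characteristic zero, algebraically independent elements have linearly independent differentials. So $da_1,\dots,da_N$ are independent over $\cD$, and hence over $\cQ$ in $\cQ\otimes_\cD\Omega_{F/\Q}$. Choose a $\cQ$-linear map from this space to $\cS$ with the prescribed values on the $da_l$, and compose it with $d$.
\end{proof}

\begin{lemma}[No conical sheet]\label{lem:cone}
Let $K$ be the symbol of any medium over $F$. For $\xi_0\in\bar F^3\setminus\{0\}$ and $\tau_0\in\bar F$, the polynomial $\det(K(\eta)-\tau_0)$ has no factor $\psi(\eta)=h(\eta-\xi_0)$ with $h$ homogeneous and nonconstant.
\end{lemma}

\begin{proof}
We may take $h$ irreducible, of degree $m$. If $\tau_0=0$, then $\psi$ divides a homogeneous polynomial and is homogeneous, so $h(\eta-\xi_0)=h(\eta)$. Then $h$ is a form in two variables, hence linear. It has a nonzero real zero, whereas $\det K$ has none.

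If $\tau_0\ne0$, rescale $\eta$ so that $\tau_0=1$, and normalize $\psi(0)=1$. For real $\eta\neq0$, the polynomial $s\mapsto\det(s^2K(\eta)-1)$ has degree six and only real roots. So $s\mapsto\psi(s\eta)$ has degree $m$ and only real roots. It follows that $\psi$ has real coefficients and infinitely many real zeros. The real part of the identity $(\eta-\xi_0)\cdot\nabla\psi=m\psi$ shows that $\psi$ is homogeneous about the real point $\mathrm{Re}\,\xi_0$. It therefore vanishes on a whole real line. Then $\det K$ vanishes on the direction of that line, a contradiction.
\end{proof}

We shall need the next result for one medium and for two. Consider media $(\rho^{(j)},\g C^{(j)})$ over $F$, $1\le j\le s$, such that
\begin{equation}\label{eq:B}
\delta\rho^{(j)}=0,\qquad\delta\g C^{(j)}=e^{k\cdot x}\g B^{(j)},\qquad\g B^{(j)}\in T^4_\sym(F).
\end{equation}
Let $\A$ and $\K$ be the block diagonal matrices of their operators and symbols. Let $\B(\eta,\xi)$ be block diagonal with blocks $v\mapsto(\g B^{(j)}:(v\odot\xi))\eta/\rho^{(j)}$.

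A left submodule $\cI\subset\cD^{1\times3s}$ is \emph{invariant} if $\cI\A\subset\cI$. The symbols of its elements span a graded submodule $\gr\cI\subset F[\xi]^{1\times3s}$, and $(\gr\cI)\K\subset\gr\cI$.

\begin{proposition}[Scattering identity]\label{prop:scatter}
Let $\cI$ be invariant. Suppose that $\xi_0\in\bar F^3\setminus\{0\}$, $v\in\bar F^{3s}$ and $\tau_0\in\bar F$ satisfy
\begin{equation}\label{eq:char}
\K(\xi_0)v=\tau_0v,\qquad p(\xi_0)v=0\quad\text{for all }p\in\gr\cI.
\end{equation}
Then, for every $p\in\gr\cI$, the function $p(\eta)(\K(\eta)-\tau_0)^{-1}\B(\eta,\xi_0)v$ is a polynomial in $\eta$.
\end{proposition}

\begin{proof}
\emph{Step 1: differentiating the equations.} Let $\cN=\cD^{1\times3s}/\cI$, and let $y$ be the column of its standard generators. By invariance, $\tau(Py)=P\A y$ defines a $\cD$-linear endomorphism $\tau$ of $\cN$. It plays the role of $\partial_{tt}$.

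Put $\cW=\cS\otimes_F\cN$, where $\partial_l$ acts by Leibniz' rule and $\tau$ acts on the second factor. For a matrix of operators $P=\sum f_\alpha\partial^\alpha$ and a column $z$ of elements of $\cN$, write $(\delta P)z=\sum\delta f_\alpha\otimes\partial^\alpha z$. Then
\[
\delta(QP)z=(\delta Q)(Pz)+Q\big((\delta P)z\big),
\]
as one checks for $Q\in F$ and for $Q=\partial_l$. For $P\in\cI$ set $\theta(P)=(\delta P)y$. Since $Py=0$ and $\A y=\tau y$,
\begin{equation}\label{eq:theta}
\theta(QP)=Q\,\theta(P)\quad(Q\in\cD),\qquad\theta(P\A)=\tau\,\theta(P)+P(\delta\A)y.
\end{equation}

\emph{Step 2: passing to symbols.} Let $\cN_j$ consist of the classes of rows of order at most $j$, so that $\gr\cN=F[\xi]^{1\times3s}/\gr\cI$. Let $\cS_j$ consist of the expressions of degree at most $j$, and filter $\cW$ by $\cW_r=\sum_j\cS_{r-j}\otimes\cN_j$. Using a basis of $\cN$ adapted to its filtration, we identify $\gr\cW$ with the finite sums of terms $f(k)\otimes z$, where $f\in F(k)$ and $z\in\gr\cN$ are homogeneous. On $\gr\cW$, the derivation $\partial_l$ acts as $\eta_l:=k_l+\xi_l$. The map $\tau$ has degree two and acts by right multiplication by $\K(\xi)$.

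By \eqref{eq:B}, the entries of $(\delta\A)y$ lie in $\cW_2$. Their classes form the column $b=\B(\eta,\xi)y$.

Choose finitely many $P_j\in\cI$ whose symbols generate $\gr\cI$. Every $P\in\cI$ is a sum $\sum Q_jP_j$ with $\ord Q_j+\ord P_j\le\ord P$. So there is a least integer $\nu\ge0$ such that $\theta(P)\in\cW_{\ord P+\nu}$ for all $P\in\cI$. The map $\theta$ induces a map $\bar\theta:\gr\cI\to\gr\cW$ of degree $\nu$, which is nonzero if $\nu>0$. By \eqref{eq:theta}, for $q\in F[\xi]$,
\begin{equation}\label{eq:thetabar}
\bar\theta(qp)=q(\eta)\bar\theta(p),\qquad
\bar\theta(p\K)=\tau\bar\theta(p)+\begin{cases}p(\eta)b&\text{if }\nu=0,\\0&\text{if }\nu>0.\end{cases}
\end{equation}

Let $\chi(\xi,\tau)=\det(\K(\xi)-\tau)$. If $\nu>0$, the Cayley--Hamilton theorem and \eqref{eq:thetabar} give $\chi(k+\xi,\tau)\bar\theta(p)=0$. The operator $\chi(k+\xi,\tau)$ is multiplication by $\det\K(k)\ne0$, plus terms that raise the degree in $\gr\cN$. It is injective, so $\bar\theta=0$, a contradiction. Hence $\nu=0$.

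\emph{Step 3: evaluation.} By \eqref{eq:char}, the rule $f(k)\otimes p\mapsto f(k)\,p(\xi_0)v$ defines a map $\gr\cW\to\bar F(k)$. It turns $\tau$ into $\tau_0$ and $\eta$ into $k+\xi_0$. Let $\phi(p)$ be the image of $\bar\theta(p)$, and put
\[
\Delta(p)=\phi(p)-p(\eta)(\K(\eta)-\tau_0)^{-1}\B(\eta,\xi_0)v.
\]
By \eqref{eq:thetabar}, $\Delta(qp)=q(\eta)\Delta(p)$ and $\Delta(p\K)=\tau_0\Delta(p)$. Cayley--Hamilton gives $\chi(\eta,\tau_0)\Delta(p)=0$, so $\Delta=0$.

The function in the statement is therefore $\phi(p)$. It has $\chi(\eta,\tau_0)$ as a denominator. As a finite sum of homogeneous functions of $k=\eta-\xi_0$, it also has a denominator that is homogeneous in $k$. These two denominators are coprime by Lemma \ref{lem:cone}, so $\phi(p)$ is a polynomial.
\end{proof}

\subsection{Operators that commute with the wave operator}\label{sec:comm}

\begin{lemma}[Intertwining]\label{lem:inter}
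Let $(\rho,\g C')$ be a second medium over $F$ with the same density, with operator $A'$, and with $\delta\g C'=e^{k\cdot x}\g B'$ for some $\g B'\in T^4_\sym(F)$. Let $T\in\cQ^{3\times3}$ have order at most zero and satisfy $A'T=TA$. Then its symbol $M$ of degree zero satisfies, identically in $v,\xi,\eta$,
\begin{equation}\label{eq:inter}
M(\eta)(v\odot\xi)\eta=\big(\g B':(M(\xi)v\odot\xi)\big)\eta .
\end{equation}
\end{lemma}

\begin{proof}
We have $K'M=MK$. The module $\cI=\{(P_1,P_2)\in\cD^{1\times6}:P_1+P_2T=0\}$ is invariant for $\A=\diag(A,A')$, and its symbols satisfy $p_1+p_2M=0$. Take a real $\xi\ne0$ at which $M$ is defined, and an eigenvector $v$ of $K(\xi)$, with eigenvalue $\tau_0>0$. Then $(v,M(\xi)v)$ satisfies \eqref{eq:char} at $\xi_0=\xi$.

Choose $Q\in\cD\setminus\{0\}$, with symbol $q$, such that $QT\in\cD^{3\times3}$. The rows of $(QT,-QI)$ lie in $\cI$, and their symbols form the matrix $q\,(M,-I)$. Let $d(\eta)$ be the difference between the two sides of \eqref{eq:inter}. Proposition \ref{prop:scatter} and $K'M=MK$ give
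\[
q(\eta)d(\eta)=(K'(\eta)-\tau_0)g(\eta)
\]
with $g$ polynomial. The left side is homogeneous. If $g\ne0$ the right side is not, since $\tau_0\neq0$ and $\det K'\ne0$. Hence $d=0$. The eigenvectors $v$ span, and the vectors $\xi$ considered are Zariski dense.
\end{proof}

\begin{proposition}[Commutant]\label{prop:comm}
\leavevmode
\begin{itemize}
\item[(i)] If $T\in\cQ^{3\times3}$ has order zero and commutes with $A$, then its symbol is $cI$, with $c\in F$ and $\nabla c=0$.
\item[(ii)] The only left $\cQ$-subspaces $H\subset\cQ^{1\times3}$ with $HA\subset H$ are $0$ and $\cQ^{1\times3}$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Apply \eqref{eq:inter} with $\g B'=\g I$. Its left side is symmetric in $v$ and $\xi$, so
\[
M(\xi)v\odot\xi=M(v)\xi\odot v.
\]
This is an equality between products of linear forms. By unique factorization, $M(\xi)v$ is parallel to $v$ for a Zariski dense set of $v$. So $M(\xi)=c(\xi)I$, and the equality then gives $c(\xi)=c(v)$. Thus $c\in F$.

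Write $T=cI+T_1$ with $\ord T_1\le-1$. The symbol of degree one of $[A,T_1]$ is a commutator of matrices and has trace zero. That of $[A,cI]$ is $\sum_l\partial_lc\,\partial_{\xi_l}K$. Hence $\nabla c\cdot\nabla_\xi\tr K=0$. As $\tr K$ is a positive definite quadratic form, $\nabla c=0$.

(ii) Consider the Hermitian form $\langle P,P'\rangle=P\rho^{-1}P'^*$. By Appendix \ref{app:frac}, $\langle P,P\rangle\ne0$ for $P\ne0$, so $\cQ^{1\times3}=H\oplus H^\perp$. Since $A^*\rho=\rho A$, we also have $H^\perp A\subset H^\perp$. So the matrix $\Pi$ of the orthogonal projection on $H$ commutes with $A$.

Orthogonality gives $\Pi\rho^{-1}\Pi^*=\Pi\rho^{-1}$. If $\Pi\ne0$, this yields $2\ord\Pi=\ord\Pi$, so $\Pi$ has order zero. The same holds for $I-\Pi$. If both were nonzero, their symbols would be nonzero scalars by (i), contradicting $\Pi(I-\Pi)=0$.
\end{proof}

\subsection{Irreducibility}\label{sec:irr}

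\begin{lemma}\label{lem:finite}
Let $\cI\subset\cD^{1\times3}$ be invariant for $A$. If a nonzero $P\in F[\partial_2,\partial_3]$ annihilates the three generators of $\cN=\cD^{1\times3}/\cI$, then $\dim_F\cN<\infty$.
\end{lemma}

\begin{proof}
Otherwise the support of the finitely generated module $\gr\cN$ contains some $\xi_0\in\bar F^3\setminus\{0\}$. The common kernel of the rows $p(\xi_0)$, $p\in\gr\cI$, is then nonzero. It is stable under $K(\xi_0)$, so it contains an eigenvector $v$, with eigenvalue $\tau_0$. Put
\[
g(\eta)=(K(\eta)-\tau_0)^{-1}(v\odot\xi_0)\eta .
\]
By Proposition \ref{prop:scatter}, $p(\eta_2,\eta_3)g(\eta)$ is polynomial, where $p$ is the symbol of $P$. So is $\det(K(\eta)-\tau_0)g(\eta)$. This determinant has degree six and contains the monomial $\eta_1^6$, so it is coprime to $p$. Hence $g$ is polynomial. But $(K(\eta)-\tau_0)g(\eta)$ is then zero or of degree at least two, whereas $(v\odot\xi_0)\eta$ is nonzero and linear.
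\end{proof}

\begin{proposition}[Irreducibility]\label{prop:irr}
Every nonzero invariant submodule $\cI\subset\cD^{1\times3}$ contains the rows of an operator $\sum_jf_jA^j$, with $f_j\in F$ not all zero.
\end{proposition}

\begin{proof}
We keep the notations $\cN$, $\cN_j$, $y$ and $\tau$. By Proposition \ref{prop:comm}(ii), $\cI$ spans $\cQ^{1\times3}$. So each generator of $\cN$ is annihilated by a nonzero operator, and $\dim_F\cN_j=O(j^2)$. The columns $\tau^l\partial_2^{\alpha_2}\partial_3^{\alpha_3}y$ with $2l+\alpha_2+\alpha_3\le j$ lie in $\cN_j^3$, and their number grows like $j^3$. Hence a nonzero element of $F[\tau][\partial_2,\partial_3]$ annihilates $y$.

Let $E=F(\tau)$ be the field of rational functions, with $\partial_l\tau=0$ and any order extending that of $F$. Our medium is generic over $E$. The $E[\partial]$-module $\cN'=E\otimes_{F[\tau]}\cN$ is generated by $y$. Its module of relations is invariant, because $Ay=\tau y$ and $\tau$ is central. Lemma \ref{lem:finite}, applied over $E$, shows that $\dim_E\cN'<\infty$.

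Let $\cN''$ be the image of $\cN$ in $\cN'$. Fix a basis of $\cN'$. Let $g\in F[\tau]$ be a common denominator for the coordinates of $y$ and of the first derivatives of the basis vectors. By induction, the coordinates of $\partial^\alpha y$, $|\alpha|\le j$, have the form $f/g^{j+1}$ with $f\in F[\tau]$ of degree $O(j)$. These columns thus span a space of dimension $O(j)$ over $F$. So a nonzero element of $F[\partial_2,\partial_3]$ annihilates $y$ in $\cN''$.

Lemma \ref{lem:finite}, now over $F$, gives $\dim_F\cN''<\infty$. Since $\cN''$ is a torsion-free $F[\tau]$-module, it is zero. Therefore a nonzero polynomial $\sum f_j\tau^j$ annihilates $y$ in $\cN$.
\end{proof}

Call a set $V\subset F^3$ \emph{$n$-rich} if $AV\subset V$ and no operator $\sum_{j\le n}f_jA^j$, with $f_j\in F$ not all zero, annihilates $V$. Call it \emph{rich} if this holds for every $n$. The rows annihilating $V$ form an invariant submodule, so Proposition \ref{prop:irr} gives
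\begin{equation}\label{eq:faithful}
V\text{ rich},\quad P\in\cD^{1\times3},\quad PV=0\quad\Longrightarrow\quad P=0.
\end{equation}

\paragraph{Proof of Theorem \ref{th:full}.}
There is an $n$, depending only on the model and on $m$, such that \eqref{eq:faithful} holds for all $F$, all generic media over $F$, all $n$-rich $V$ and all $P$ of order at most $m$. Otherwise take a counterexample for each $n$. Their ultraproduct (Appendix \ref{app:ultra}) gives a generic medium, a rich set and a nonzero row of order at most $m$ annihilating it. This contradicts \eqref{eq:faithful}.

Let $x\in\Omega_n(\g u)\setminus\Sigma$. By \eqref{eq:snap} and \eqref{eq:rich}, the Taylor series of the snapshots at $x$ form an $n$-rich set. So the matrix with columns $(\partial^\alpha\g u_\varphi)_{|\alpha|\le m}$ has independent rows over $F$, and one of its maximal minors is not flat at $x$. Near $x$ the zeros of this minor have finite order. They lie in countably many smooth surfaces and form a null set. This proves (i), with $U$ the set where some maximal minor is nonzero.

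For (ii), the operator $\g v\mapsto\nabla\cdot(\g D:\nabla^s\g v)-rA\g v$ has distributional coefficients and annihilates the snapshots. Locally in $U$, the 2-jets of suitable snapshots form an invertible smooth matrix, so all the coefficients vanish. The second-order terms give $\g D=c\,\g C$ with $c=r/\rho$, by Appendix \ref{app:tensor}. The operator then reduces to $\g v\mapsto(\g C:\nabla^s\g v)\nabla c$, so $\nabla c=0$. \qed

\section{One-component imaging: uniqueness and stability}

When only $u_3$ is known, the other two components are additional unknowns, and the inverse problem is no longer linear.

\subsection{Uniqueness}

\begin{theorem}[Uniqueness from one component]\label{th:unique}
For every admissible model there is an integer $n$ with the following property. Let $\g u$ be any wave in a generic medium $(\rho,\g C)$ of the model. Let $\g u'$ be a wave in any medium $(\rho',\g C')$ that is smooth in an open set $U\subset\Omega_n(\g u)\setminus\Sigma$. If $u_3'=u_3$ in $U\times J$, then
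\[
(\rho',\g C')=c\,(\rho,\g C)\quad\text{in }U,\qquad\text{with }c\text{ locally constant}.
\]
In particular, suppose that $\g u$ starts from rest, that $(\rho',\g C')$ is smooth outside a closed null set, and that $u_3'=u_3$ in $\Omega\times J$. Then $\g C'/\rho'=\g C/\rho$ at almost every point that moves.
\end{theorem}

\begin{proof}
Apply the next proposition to the Taylor series of the pairs $(\g u_\varphi,\g u'_\varphi)$ at each point of $U$. The last assertion follows from Remark \ref{rem:rich}.
\end{proof}

\begin{proposition}[Formal uniqueness]\label{prop:formal}
For every admissible model there is an integer $n$, independent of $F$, with the following property. Let $(\rho,\g C)$ be a generic medium and $(\rho',\g C')$ any medium over $F$. Suppose that a set of pairs $(v,v')\in F^3\times F^3$ is stable under $(v,v')\mapsto(Av,A'v')$, that $v_3=v_3'$ for each pair, and that the vectors $v$ form an $n$-rich set. Then $(\rho',\g C')=c\,(\rho,\g C)$ with $\nabla c=0$.
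\end{proposition}

\begin{proof}
By taking an ultraproduct of counterexamples, it suffices to treat the case where the vectors $v$ form a rich set. Let $e$ be the row $(0,0,1)$.

\emph{Step 1: an intertwining operator.} Let $O$ be the matrix with rows $e,eA,eA^2$, and define $O'$ likewise. If these rows were dependent over $\cQ$, they would span a nonzero proper subspace stable under $A$. So $O$ is invertible, by Proposition \ref{prop:comm}(ii). For all our pairs,
\[
Ov=O'v',\qquad OAv=O'A'v'.
\]
If $PO'=0$ with $P\in\cD^{1\times3}$, then $POv=0$ for all $v$. By \eqref{eq:faithful}, $PO=0$, so $P=0$. Thus $O'$ is invertible too.

Put $L=O'A'O'^{-1}$, and choose $Q\in\cD\setminus\{0\}$ with $QL\in\cD^{3\times3}$. Then $QOAv=(QL)O'v'=(QL)Ov$, and \eqref{eq:faithful} gives $OA=LO$. The invertible matrix $T=O'^{-1}O$ therefore satisfies
\[
A'T=TA,\qquad eT=e.
\]

\emph{Step 2: the density.} Let $m=\ord T$, and let $M$ be the symbol of $T$. Since $A^*\rho=\rho A$ and $A'^*\rho'=\rho'A'$, the operator $S=\rho^{-1}T^*\rho'T$ commutes with $A$. Its order is $2m$. By Proposition \ref{prop:comm}(i), applied to $SA^{-m}$, its symbol is $cK^m$ with $c\ne0$ and $\nabla c=0$.

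Now $TS^{-1}\rho^{-1}T^*=I/\rho'$. Multiplying by $e$ on the left and by $e^T$ on the right gives
\[
eS^{-1}\rho^{-1}e^T=1/\rho'.
\]
The left side has the symbol $eK^{-m}e^T/(c\rho)$ of degree $-2m$, which is nonzero because $K$ is positive definite. Hence $m=0$ and $\rho'=c\rho$.

Dividing the second medium by $c$ does not change $A'$, so we may assume $\rho'=\rho$. We have obtained
\begin{equation}\label{eq:M}
M^TM=I,\qquad M=\diag(M_\perp,1),\qquad K'=MKM^T,
\end{equation}
where $M$ is rational in $\xi$ and homogeneous of degree zero. It remains to prove $K'=K$.

\emph{Step 3: the dependence of $M$ on $\xi$.} Introduce the forms
\[
\zeta=\xi_1+i\xi_2,\qquad z=\rho(K_{13}+iK_{23}),\qquad w=\rho(K_{11}-K_{22}+2iK_{12}).
\]
After multiplication on the left by a constant reflection if necessary, $M_\perp$ is a rotation. It is then multiplication by some $\omega\in F(i)(\xi)$ with $\omega\bar\omega=1$. Conjugation by this rotation changes $z,w$ into $\omega z,\omega^2w$, and these are polynomials by \eqref{eq:M}. So the reduced denominator $d$ of $\omega$ divides $z$, and $d^2$ divides $w$.

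Apply $\delta$ to the coefficients, with $\delta i=0$. Since $\delta\g C=e^{k\cdot x}\g I$, we get $\delta w=\frac12e^{k\cdot x}\zeta^2$. In particular $w\ne0$. If $d$ is not constant, then it is linear and $w=\kappa d^2$ with $\kappa\in F(i)$. Hence $\delta w$ vanishes where $d$ does, and $d$ is a multiple of $\zeta$. As $\omega\bar\omega=1$, there are two possibilities:
\begin{itemize}
\item[(a)] $M$ does not depend on $\xi$;
\item[(b)] $\zeta$ divides $z$, and $\omega=\omega_0\bar\zeta/\zeta$ with $\omega_0\in F(i)$ and $\omega_0\bar\omega_0=1$.
\end{itemize}

\emph{Step 4: the anisotropic models.} Here the matrix $Y$ of \eqref{eq:Y} is not scalar, by admissibility and genericity. Its entry $Y_{jl}$ is the coefficient of $\xi_3\xi_l$ in $\rho K_{j3}$. In case (b), $Y$ would act on the plane as multiplication by a complex number. Being symmetric, it would be scalar. So (a) holds, and the corresponding matrix of $\g C'$ is $M_\perp Y$, which must be symmetric.

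Note that $Y-\frac12a_1I$ depends only on $a_2,\dots,a_N$. In particular $\tr Y\neq0$, so if $M_\perp$ is a rotation, then $M_\perp=\pm I$. If $M_\perp$ is a reflection with first row $(\alpha,\beta)$, then
\[
\beta(Y_{11}-Y_{22})=2\alpha Y_{12},\qquad\alpha^2+\beta^2=1.
\]
In both cases the entries of $M$ are algebraic over $\Q(a_2,\dots,a_N)$, so $\delta M=0$.

The entries of $\g C'$ are rational linear combinations of the coefficients of $M\rho KM^T$. Hence $\delta\g C'=e^{k\cdot x}\g B'$ with $\g B'\in T^4_\sym(F)$, and Lemma \ref{lem:inter} applies to $T$. It shows that $M(v\odot\xi)$ is symmetric for all $v,\xi$. So $M$ is symmetric and commutes with all symmetric matrices. It is scalar, and $M=I$ by \eqref{eq:M}.

\emph{Step 5: the isotropic models.} Here $z=(\lambda+\mu)\xi_3\zeta$ and $w=(\lambda+\mu)\zeta^2$, with $\lambda+\mu>0$. In case (b) we have $\omega z=\omega_0\bar z$ and $\omega^2w=\omega_0^2\bar w$, which is also the effect of a reflection independent of $\xi$. So in both cases \eqref{eq:M} holds with a matrix $M$ independent of $\xi$. The positive definite form $W(X)=X:\g C':X$ then satisfies
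\[
W(\xi\odot\eta)=\mu|\xi|^2|\eta|^2+(\lambda+\mu)(\eta\cdot M\xi)^2 .
\]
Symmetry in $\xi$ and $\eta$ gives $M^T=\pm M$, and the sign is $+$ because $M_{33}=1$.

If $M\ne I$, there are real orthonormal vectors $f,g$ with $Mf=f$ and $Mg=-g$. Since $f\otimes f-g\otimes g=(f+g)\odot(f-g)$, we find
\[
W(f\otimes f)=W(g\otimes g)=\lambda+2\mu,\qquad W(f\otimes f-g\otimes g)=4(\lambda+2\mu).
\]
The parallelogram law gives $W(f\otimes f+g\otimes g)=0$, a contradiction. So $M=I$.

In all cases $K'=K$, and therefore $\g C'=\g C$.
\end{proof}

\subsection{Stability estimates in $L^2$}

\begin{theorem}[H\"older stability from one component]\label{th:stable}
Take an admissible model, and $n$ as in Proposition \ref{prop:formal}. Let $\g u$ be any wave in a generic medium $(\rho,\g C)$ of the model. Let $X\subset\Omega_n(\g u)$ be compact, possibly meeting $\Sigma$, and let $\Lambda>1$. There are $m\ge1$, $\gamma>0$ and $C>0$ with the following property.

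Let $\g u'$ be a wave in a medium $(\rho',\g C')$ such that
\begin{itemize}
\item[(i)] $\rho'\ge\Lambda^{-1}$, $\g C'\ge\Lambda^{-1}\g I$ and $\norm{\g u'}{L^2(\Omega\times J)}\le\Lambda$;
\item[(ii)] the medium is smooth outside a closed set $\Sigma'$, and its derivatives of order $0$ to $m$ are bounded there by $\Lambda$;
\item[(iii)] $|\{x\in\Omega:\dist(x,\Sigma')<r\}|\le\Lambda r$ for all $r>0$.
\end{itemize}
Then, with gradients taken outside $\Sigma\cup\Sigma'$,
\[
\norm{\frac{\g C'}{\rho'}-\frac{\g C}{\rho}}{L^2(X)}+\norm{\nabla\log\frac{\rho'}{\rho}}{L^2(X)}\le C\norm{u_3'-u_3}{L^2(\Omega\times J)}^{\gamma}.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to finitely many Taylor coefficients.} Let $\hat X$ be the preimage of $X$ in $\hat\Omega$, which is compact. Finitely many determinants \eqref{eq:rich} have no common zero on $X$. Let $\Phi$ consist of the test functions occurring in them and all their derivatives of even order.

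Regard as independent variables the Taylor coefficients at the origin of $a$, $\rho'$, $\g C'$ and of vector fields $v_\varphi,v'_\varphi$, $\varphi\in\Phi$. Impose the following countably many conditions.
\begin{enumerate}
\item[(1)] The identities $\rho Av_\varphi=\rho v_{\varphi''}$ and $\rho'A'v'_\varphi=\rho'v'_{\varphi''}$ hold coefficient by coefficient.
\item[(2)] At the origin, $\rho$, $\rho'$, $\g C$ and $\g C'$ are bounded below by a constant $c_0>0$.
\item[(3)] For each nonzero $G$ with rational coefficients, $\sum_{|\beta|\le r_G}|\partial^\beta G[a](0)|^2\ge c_G>0$.
\item[(4)] The squares of the chosen determinants, formed with the $v_\varphi(0)$, have sum at least $c_1>0$.
\item[(5)] The third components of $v_\varphi$ and $v'_\varphi$ agree coefficient by coefficient.
\end{enumerate}
By genericity and the compactness of $\hat X$, we can choose $c_0,c_1,r_G,c_G$ so that (1)--(4) hold for the actual Taylor coefficients at every point of $X\setminus(\Sigma\cup\Sigma')$. These choices do not depend on $\rho',\g C',\g u'$. Each condition is closed and semialgebraic, and involves finitely many variables. Put
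\[
f=|\rho\,\g C'-\rho'\g C|^2(0)+|\rho\nabla\rho'-\rho'\nabla\rho|^2(0).
\]
Over any ordered extension $R$ of $\R$, conditions (1)--(5) imply $f=0$. This is Proposition \ref{prop:formal} for the fraction field of $R[[x]]$.

Consequently, finitely many of the conditions already imply $f=0$ over $\R$. Otherwise, for each $j$ the first $j$ conditions would have a real solution with $f\neq0$. In an ultrapower of $\R$ these would give a solution of all the conditions with $f\ne0$.

Let $Z$ be the vector of the variables that occur in $f$ or in these finitely many conditions. The selected conditions of types (1)--(4) define a closed semialgebraic set. Let $g$ be the sum of the squared differences in the selected conditions of type (5). On that set $g=0$ implies $f=0$, so the \L ojasiewicz inequality \eqref{eq:loj} gives
\begin{equation}\label{eq:fg}
f^p\le C(1+|Z|)^qg.
\end{equation}

\emph{Step 2: estimates away from the interfaces.} Let $\ell$ bound the order of the derivatives in $Z$, and set $m=2\ell+4$ and $\varepsilon=\norm{u_3'-u_3}{L^2(\Omega\times J)}$. Let $r<\min(1,\dist(X,\partial\Omega))$, and let $x\in X$ be at distance at least $r$ from $\Sigma\cup\Sigma'$. Below, $C$ and $b$ denote constants independent of $x$, $r$, the second medium and its wave.

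Iterated interior estimates for \eqref{eq:snap} bound $\g u_\varphi$ and $\g u'_\varphi$ in $H^m(B(x,r/2))$ by $Cr^{-b}$, for each of the finitely many $\varphi$ involved. Hence $|Z(x)|\le Cr^{-b}$. For $h=(\g u'_\varphi-\g u_\varphi)_3$, Sobolev embedding and interpolation on this ball give
\[
\norm{h}{C^\ell}^2\le Cr^{-b}\norm{h}{L^2}\norm{h}{H^m}.
\]
So $g(x)\le Cr^{-b}\varepsilon$, and \eqref{eq:fg} yields $f(x)\le Cr^{-b}\varepsilon^{1/p}$, after increasing $b$.

The remaining points of $X$ form a set of measure at most $Cr$, and $f$ is bounded there by (ii). Therefore
\[
\int_Xf\le C\big(r^{-b}\varepsilon^{1/p}+r\big).
\]
For small $\varepsilon>0$ take $r=\varepsilon^{1/(p(b+1))}$, and for $\varepsilon=0$ let $r\to0$. For the other values of $\varepsilon$ the bound on $f$ suffices. The densities are bounded below, so the estimate follows with $\gamma=1/(2p(b+1))$.
\end{proof}

\section{Concluding remarks}

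In a generic piecewise smooth medium there are no exceptional transient waves. Each one determines the medium stably wherever it produces motion, and one component is enough. The proof of Theorem \ref{th:stable} uses only finitely many snapshots of that component.

The compactness arguments give no numerical value for the exponent $\gamma$, or for the number of frequencies needed in the time-harmonic case. The constants in Theorem \ref{th:stable} depend on the reference medium and wave. The theorems do not cover a single static field or exactly incompressible media.

\appendix
\section{Notations and tools}\label{app}

\subsection{Tensor notations}\label{app:tensor}

The space $T^4_\sym$ consists of the tensors with $\g C_{ijkl}=\g C_{jikl}=\g C_{klij}$, and $(\g C:S)_{ij}=\sum_{kl}\g C_{ijkl}S_{kl}$. The tensor $\g I$ is the identity on symmetric matrices. We put $v\odot\xi=\frac12(v\otimes\xi+\xi\otimes v)$. As a quadratic form, this is the product of the linear forms $v$ and $\xi$.

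The linear map $\g C\mapsto\rho K$, given by $\rho K_{ik}=\sum_{jl}\g C_{ijkl}\xi_j\xi_l$, is injective. Indeed, a tensor in its kernel is antisymmetric in $(j,l)$ and symmetric in $(k,l)$, and so vanishes.

\subsection{Fractions of differential operators}\label{app:frac}

The ring $\cD$ is a Noetherian domain. It therefore has a skew field of fractions $\cQ$, in which finitely many elements have a common left denominator \cite[Chapters 1 and 2]{MCR}. The symbol of an operator is its top-order part with $\partial$ replaced by $\xi$. The order and the symbol of $Q^{-1}P$ are $\ord P-\ord Q$ and $p/q$.

The order of a matrix is the largest order of its entries. A matrix of order at most $m$ has a symbol of degree $m$, possibly zero, and these symbols multiply. A square matrix with invertible symbol is invertible, and its inverse has the inverse symbol.

The formal adjoint, given by $f^*=f$ and $\partial_l^*=-\partial_l$, extends to an anti-involution of $\cQ$. On matrices it includes transposition. Suppose that $T\ne0$ has order $m$ and symbol $M$, and that $f\in F\setminus\{0\}$. Then $T^*fT$ and $TfT^*$ have the symbols $(-1)^mfM^TM$ and $(-1)^mfMM^T$. These are nonzero because $F$ is ordered, so both operators have order $2m$.

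\subsection{Ultraproducts and the \L ojasiewicz inequality}\label{app:ultra}

We take ultraproducts along a nonprincipal ultrafilter on $\mathbb N$. By \L o\'s's theorem, a first-order statement holds in an ultraproduct if and only if it holds in almost all factors. An ultraproduct of fields as in Subsection \ref{sec:formal} is therefore again such a field. Positivity of a medium is preserved, and so is each condition $G[a]\ne0$. If $V_n$ is $n$-rich for every $n$, then the ultraproduct of the $V_n$ is rich.

Let $f,g$ be real polynomials such that $g=0$ implies $f=0$ on a closed semialgebraic set. By \cite[Proposition 2.6.2 and Theorem 2.6.6]{BCR}, there are $C,p,q>0$ such that, on this set,
\begin{equation}\label{eq:loj}
|f(Z)|^p\le C(1+|Z|)^q|g(Z)|.
\end{equation}

\end{document}
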